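\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,longtable}
\begin{document}

\begin{center}
\vspace*{1.0cm}
{\LARGE {\bf Duality breaking and the relaxation of the cosmological constant\\}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
A generally covariant theory is considered in which a scalar field $\phi$ and
the four-velocity $N_\mu$ of preferred observers are related by the duality
$\phi\to1/\phi$, $N_\mu\to-N_\mu$. One term breaks the duality and removes the
vacuum energy from the dynamics. It is shown, without approximation, that every
homogeneous universe of non-positive spatial curvature relaxes to the same de
Sitter expansion, whatever the vacuum energy and the initial data. In the flat
isotropic case the preceding radiation and matter eras are global attractors as
well. For a suitable coupling function the attracting history is exactly that of
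the standard cosmological model. The linear excitations of these attractors
contain no ghost and no gradient instability, gravitational waves travel at the
speed of light, and Newtonian gravity is recovered. The final expansion rate
remains a parameter of the theory.
\end{abstract}

\vspace{1cm}
\begin{center}
{\large {\bf I-Introduction\\ }}
\end{center}
\vspace{0.5cm}

Every condensate and every massive field adds to the energy density
$\rho_{\rm vac}$ of the vacuum, and the known contributions exceed the observed
cosmological constant by many orders of magnitude [1]. Salehi [2] proposed that
the observed scale belongs to a phase of broken Lorentz invariance, in which a
duality between a scalar field and a preferred four-velocity fails at large
distances. He obtained $\Lambda\sim1/R^2$, with $R$ the radius of the universe.
The argument was made in flat space, and $R$ entered through an assumption on the
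size of the duality breaking. The cancellation of the other contributions to
$\rho_{\rm vac}$ was left open.

To cancel them it is not enough to absorb $\rho_{\rm vac}$ into a constant of
integration. In unimodular gravity, for instance, the difference
$3H^2-8\pi G\rho$ is conserved, so its initial value has to be tuned instead. One
needs a dynamics which forgets this initial value, and which still lets radiation
and matter govern the expansion.

The two requirements have proved hard to combine. The Fab Four theories screen
matter together with the vacuum, and imitate the usual eras by a choice of
potentials [3]. The well-tempered theories [4] and the minimal model of Khan and
Taylor [5] admit a matter era for a class of initial data. In [5] these are
slow-roll data, for which the scalar potential offsets $\rho_{\rm vac}$ at the
initial time, while fast-roll data give no matter era. That model and the first
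example of [4] also develop gradient instabilities in the future. Compensating
vector fields lead to an asymptotic expansion law fixed by those fields [6], and
a recent realization does not return to the hot big bang [7]. The damping
mechanism of [8] has standard eras, but its final $H^2$ is proportional to the
bare cosmological constant. The gravitational aether [9] and thermogravity [10]
are defined by field equations rather than by an action. The former makes
radiation gravitate $4/3$ times too strongly, and in the latter $\Lambda$ is set
to zero. Sequestering [11] takes a different route, through global constraints.

In this note we give a local action, built on the duality of [2], which meets
both requirements. We prove that the final de Sitter state is reached from all
homogeneous data of non-positive curvature (result A). We then prove that the
whole sequence of radiation, matter and de Sitter eras is attracting (results B
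and C), and we examine the stability of the excitations (result D). To our
knowledge no earlier adjustment mechanism has been shown to have these properties
together.

\vspace{1cm}
\begin{center}
{\large {\bf II-The broken phase and its cosmological length\\ }}
\end{center}
\vspace{0.5cm}

Following Blokhintsev [12], the broken phase was described in [2] by a unit
time-like vector $N_\mu$. The scalar field obeyed a divergence law for the current
$\partial_\mu\ln\phi$, and its dynamical mass term was invariant under
\begin{equation}
\phi\to1/\phi,\qquad N_\mu\to-N_\mu . \label{dual}
\end{equation}
Duality breaking was introduced by aligning the average current with $N_\mu$. We
keep the two fields, the duality and the idea of a divergence law, but not the
field equation of [2]. That equation is invariant under constant rescalings of
$\phi$, so the mass extracted from it is a product of the approximation used
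there.

In the presence of gravity $N_\mu$ must be dynamical. We take it to be the unit
normal of a dynamical space-like foliation, as in the khronometric form of
Ho\v{r}ava gravity [13]. The action may then contain the squares of the expansion
$\theta=\nabla_\mu N^\mu$ and of the acceleration $a_\mu=N^\nu\nabla_\nu N_\mu$.
The coefficient of $\theta^2$ has two ghost-free ranges, $\lambda>1$ and
$\lambda<1/3$ in Ho\v{r}ava's notation. The second is usually discarded, because
it reverses the sign of $H^2$ in the Friedmann equation. We shall use this range.
Once the vacuum energy is free to adjust, the Friedmann equation only determines
the adjusting field, and the reversed sign turns a runaway into a damped
oscillation.

We also need a field to take over the role of $R$. In the formulation of
unimodular gravity by Henneaux and Teitelboim [14], the cosmological constant is
conjugate to a current $Q^\mu$ of unit divergence, whose flux measures
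four-volume. Given $N_\mu$ one can form the scalar
\begin{equation}
\tau=-N_\mu Q^\mu .
\end{equation}
This is a four-volume per unit three-volume, and hence a length of cosmological
size. We let the action depend on it.

Several ingredients have precedents. A Lorentz invariant mass term for $Q^\mu$
was studied by Isichei and Magueijo [15]. Couplings of $N^\mu$ to the gradient of
a scalar were used for inflation and for dark energy in [16], without cancelling
$\rho_{\rm vac}$. A linear potential is the usual device for absorbing
$\rho_{\rm vac}$ [4,5], and a feedback which slows the scalar at small curvature
was proposed by Mukohyama and Randall [17]. What is added here is the dependence
on $\tau$ in the range $\lambda<1/3$, and the global results which follow from
it.

\vspace{1cm}
\begin{center}
{\large {\bf III-The Model\\ }}
\end{center}
\vspace{0.5cm}

We use the signature $(-+++)$ and reduced Planck units, and write
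$\sigma=l_0^{-2}\ln\phi$, with $l_0$ the universal length of [2]. The action is
\begin{align}
S=\int d^4x\sqrt{-g}\,\Big[&\tfrac12{\cal R}+\tfrac12(\kappa+\tfrac23)\theta^2
+\tfrac12\alpha\,a_\mu a^\mu \nonumber\\
&-Q^\mu\partial_\mu\sigma-U(\tau)-\sigma-\rho_{\rm vac}\Big]+S_m ,
\label{action}
\end{align}
where $\kappa=\frac13-\lambda>0$, $0<\alpha\le1$, and $U$ is a $C^2$ function on
$\tau>0$. Matter couples only to the metric. The leaves of the foliation are
taken to be compact and without boundary. Newton's constant will turn out to be
given by $8\pi G_N=(1-\alpha/2)^{-1}$.

If (\ref{dual}) is accompanied by $Q^\mu\to-Q^\mu$, every term is invariant
except $-\sigma$. Because of this term a constant shift of $\sigma$ changes
$\rho_{\rm vac}$ and nothing else. The set of metrics which solve the theory is
therefore independent of $\rho_{\rm vac}$.

Variation of $\sigma$ and $Q^\mu$ gives
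\begin{equation}
\nabla_\mu Q^\mu=1,\qquad \partial_\mu\sigma=U'(\tau)N_\mu . \label{div}
\end{equation}
Thus the duality breaking is the source of the divergence law, and the alignment
assumed in [2] has become a field equation. The first equation has no solution
with constant fields in flat space, so the theory lies outside the hypotheses of
Weinberg's no-go argument [1].

In coordinates adapted to the leaves, $\sigma$ depends only on time. Let
${\cal N}$ be the lapse, $\gamma_{ij}$ the spatial metric, $D_i$ its derivative,
${}^3{\cal R}$ its curvature and $s_{ij}$ the shear, with $s^2=s_{ij}s^{ij}$.
Then $a_i=D_i\ln{\cal N}$, and the Lagrangian density without matter is
\[
{\cal N}\sqrt\gamma\,\Big[\tfrac12\big(\kappa\theta^2+s^2+{}^3{\cal R}
+\alpha a_ia^i\big)-U-\sigma-\rho_{\rm vac}\Big]
-\sqrt\gamma\,\tau\,\partial_t\sigma .
\]
We vary the lapse, the shift and the conformal factor of $\gamma_{ij}$, and use
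the first equation to remove $\sigma$ from the third. With $h=\rho+p$ for the
matter, this gives
\begin{gather}
\tfrac12\big(\kappa\theta^2+s^2-{}^3{\cal R}\big)+U+\rho+\sigma+\rho_{\rm vac}
+\alpha\big(D_ia^i+\tfrac12a_ia^i\big)=0, \label{ham}\\
D_j\big(s^j{}_i+\kappa\theta\,\delta^j_i\big)=T_{\mu i}N^\mu, \label{mom}\\
\kappa N^\mu\partial_\mu\theta=h+\tau U'+s^2-\tfrac13{}^3{\cal R}
-\tfrac23\frac{D^2{\cal N}}{\cal N}+\alpha\big(D_ia^i+\tfrac23a_ia^i\big).
\label{ray}
\end{gather}
The trace-free spatial equations differ from Einstein's only by a term quadratic
in $a_i$. The equation for the foliation follows from the others by covariance.

\bigskip\noindent
{\em The final state.} Consider a locally homogeneous universe of Bianchi type
with ${}^3{\cal R}\le0$, a condition satisfied by all types except IX [18]. Let
$t$ be proper time and $v$ the three-volume, so that $\theta=\dot v/v=3H$. The
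matter is a perfect fluid at rest on the leaves, with $|p|\le\rho$ and with a
smooth $\rho(v)$ which tends to zero as $v\to\infty$. A non-zero limit would be
part of $\rho_{\rm vac}$, while vacuum energy released in a phase transition is
counted in $\rho$.

We integrate the first of equations (\ref{div}) over a leaf. Together with the
second, and with (\ref{ray}), this gives
\begin{equation}
\dot\tau=1-\theta\tau,\qquad \dot\sigma=-U',\qquad
\kappa\dot\theta=h_*+\tau U', \label{hom}
\end{equation}
where $h_*=h+s^2-\frac13{}^3{\cal R}\ge0$. The flux $T=v\tau$ obeys $\dot T=v$.
The constraint (\ref{ham}) merely fixes $\sigma$, so the initial values of
$\theta$, $\tau$ and $\rho$ are independent of each other.

Assume that $U$ has a single critical point $\tau_0$, and that $U\to\infty$ both
for $\tau\to0$ and for $\tau\to\infty$. Define
\begin{equation}
E=\frac\kappa2\Big(\theta-\frac1\tau\Big)^2+U+\rho
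+\frac12\big(s^2-{}^3{\cal R}\big).
\end{equation}
By (\ref{ham}), $E=-\sigma-\rho_{\rm vac}-\kappa\theta/\tau+\kappa/(2\tau^2)$.
Differentiating this expression with the help of (\ref{hom}) we find
\begin{equation}
\tau\dot E=-\kappa\Big(\theta-\frac1\tau\Big)^2-h_*\le0 . \label{lyap}
\end{equation}
Since $\kappa>0$, each term of $E$ is bounded below, and therefore each is
bounded. Hence $\tau$ stays in a compact subset of $(0,\infty)$, and $\theta$,
$s^2$, ${}^3{\cal R}$, $\rho$ and $p$ are bounded. With bounded extrinsic
curvature $\gamma_{ij}$ cannot degenerate in finite time, so the solution exists
for all later $t$.

By (\ref{lyap}), both $(\theta-1/\tau)^2$ and $h_*$ are integrable in time. The
former has a bounded derivative by (\ref{hom}), so it tends to zero. It follows
that $\dot\tau\to0$ and $\theta(t+1)-\theta(t)\to0$. Integrating the last of
equations (\ref{hom}) over $[t,t+1]$ then gives $U'(\tau)\to0$, that is
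$\tau\to\tau_0$. Since $\dot T=T/\tau$, the volume $v=T/\tau$ diverges and
$\rho\to0$. Finally $E$ has a limit, so $s^2-{}^3{\cal R}$ has a limit too. This
limit is zero, because $s^2-{}^3{\cal R}\le3h_*$ is integrable. We have obtained
a counterpart of Wald's no-hair theorem [18] in which the vacuum energy plays no
role.

\medskip\noindent
{\bf (A)} {\em For every $\rho_{\rm vac}$, of either sign, every such homogeneous
solution is non-singular to the future, whether it is initially expanding or
contracting. Its shear, spatial scalar curvature and matter density tend to zero,
and}
\begin{equation}
H\to\frac1{3\tau_0},\qquad \Lambda\equiv\lim3H^2=\frac1{3\tau_0^2}.
\end{equation}

\bigskip\noindent
{\em Scaling solutions.} From now on the background is flat and isotropic, with
$v\propto a^3$. The coupling $U=b/(2\tau^2)$ contains no scale. Take
$b>\kappa/4$ and a single fluid $p=w\rho$ with $-1<w\le\frac13$. The variables
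$x=\theta\tau$ and $z=\tau^2h$ obey
\begin{equation}
\kappa\frac{dx}{d\ln T}=z-b+\kappa x(1-x),\qquad
\frac{dz}{d\ln T}=z\,[2-(3+w)x].
\end{equation}
There is a fixed point
\begin{equation}
x_w=\frac2{3+w},\qquad z_w=b-\kappa x_w(1-x_w)>0,
\end{equation}
at which
\begin{equation}
\tau=\frac{1+w}{3+w}\,t,\qquad a\propto t^{2/[3(1+w)]},\qquad
3H^2=\frac{(1+w)x_w^2}{3z_w}\,\rho . \label{scal}
\end{equation}
The exponent is the usual one, and it is selected by the fluid. The choice
\begin{equation}
b=\tfrac29\kappa+\tfrac4{27}\big(1-\tfrac\alpha2\big) \label{b}
\end{equation}
gives $3H^2=8\pi G_N\rho$ for dust.

Small deviations from the fixed point behave as $T^u$, where
\begin{equation}
u^2+(2x_w-1)u+(3+w)z_w/\kappa=0 . \label{char}
\end{equation}
For $\kappa>0$ both roots have negative real part. For $\kappa<0$, which includes
Einstein's value $-\frac23$, one root is positive. The sign of $\kappa$ is thus
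essential.

At the fixed point the constraint (\ref{ham}) reads
\begin{equation}
\rho_{\rm vac}+\sigma
=-\Big[\frac{\kappa x_w^2+b}2+\frac{z_w}{1+w}\Big]\frac1{\tau^2}. \label{res}
\end{equation}
The uncancelled vacuum energy is of order $1/R^2$, with $R=1/H$. This is the
scaling proposed in [2], obtained here without any small parameter. It does not
by itself accelerate the expansion.

\bigskip\noindent
{\em Large deviations and mixtures.} Since $\theta=dv/dT$, the last of equations
(\ref{hom}) can be written for a mixture of fluids as
\begin{equation}
\kappa\,v\,v_{TT}={\cal E}(v)-\frac{\beta(\tau)}{\tau^2},\qquad
{\cal E}(v)=\sum_jc_jv^{-1-w_j},\qquad \tau=\frac Tv . \label{master}
\end{equation}
Here $c_j>0$ and $-1\le w_j\le\frac13$. One may take ${\cal E}=h$ and
$\beta=-\tau^3U'$, or move a positive constant from $\tau U'$ into ${\cal E}$ as
a term with $w_j=-1$.

Let $\bar v(T)$ be any increasing comparison function, and put
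$\bar\tau=T/\bar v$, $y=\ln\bar v$ and $v=q\bar v$. Unless stated otherwise,
${\cal E}$ is now evaluated at $\bar v$. The weights
$f_j=c_j\bar v^{-1-w_j}/{\cal E}$ and the mean $w=\sum_jf_jw_j$ satisfy
\begin{equation}
\partial_y\ln{\cal E}=-(1+w),\qquad \partial_yf_j=-(w_j-w)f_j . \label{f}
\end{equation}
We introduce the time $d\xi=\sqrt{{\cal E}/\kappa}\;dT/\bar v$ and use the
identity $\bar v\,v_{TT}=(\bar v^2q_T)_T+q\,\bar v\,\bar v_{TT}$. Equation
(\ref{master}) becomes, exactly,
\begin{equation}
q_{\xi\xi}+\Gamma q_\xi+\partial_qV=-\eta\,q, \label{osc}
\end{equation}
where
\begin{gather}
\Gamma=\frac{1-w}2\,\frac{dy}{d\xi},\qquad
\eta=\frac{\kappa\bar v\,\bar v_{TT}+\beta(\bar\tau/q)/\bar\tau^2}{\cal E}-1,\\
V=\sum_jf_jV_j,\qquad V_j(q)=\int_1^q\big(r-r^{-2-w_j}\big)\,dr .
\end{gather}

The potential has two useful properties. First, it has its minimum $V=0$ at $q=1$
and satisfies $\partial_q^2V\ge1$, so that
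\begin{equation}
V\ge\tfrac12(q-1)^2,\qquad (q-1)\,\partial_qV\ge V+\tfrac12(q-1)^2 . \label{conv}
\end{equation}
Secondly, $V_j(q)$ increases with $w_j$, since
$\int_1^qr^{-2-w_j}\ln r\,dr\ge0$ on both sides of $q=1$. Hence, by (\ref{f}) and
as in Chebyshev's sum inequality,
\begin{equation}
\partial_yV=-\tfrac12\sum_{j,l}f_jf_l\,(w_j-w_l)(V_j-V_l)\le0 . \label{cheb}
\end{equation}
The passage from one era to the next can therefore only lower the potential. The
same monotonicity gives $V\ge\frac12(q^2-1)-\ln q$, so a bound on $V$ confines
$q$ to a compact subset of $(0,\infty)$.

As is customary for a damped oscillator, we add a cross term to the energy:
\[
F=\tfrac12q_\xi^2+V,\qquad \tilde F=F+\epsilon\,(q-1)q_\xi ,
\]
with a constant $0<\epsilon\le2\Gamma/(3+\Gamma^2)$. Then $\epsilon\le1/\sqrt3$
and $|\tilde F-F|\le\epsilon F$. From (\ref{osc}), (\ref{conv}), (\ref{cheb}) and
$2\Gamma|(q-1)q_\xi|\le(q-1)^2+\Gamma^2q_\xi^2$ we obtain
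\begin{align}
\frac{d\tilde F}{d\xi}&\le
-\Big(\Gamma-\epsilon-\frac{\epsilon\Gamma^2}2\Big)q_\xi^2-\epsilon V
-\eta\,q\,[q_\xi+\epsilon(q-1)] \nonumber\\
&\le-\epsilon F+3|\eta|\big(\sqrt F+F\big). \label{key}
\end{align}
This holds for deviations of any size. If $\bar v$ is the scaling solution of a
single fluid, then $\eta=0$ and $\Gamma$ is constant. Thus (\ref{scal}) and
(\ref{res}) are reached from all initial data.

\bigskip\noindent
{\em The sequence of eras.} We next take
\begin{equation}
U=\frac b{2\tau^2}+\frac b{\tau_0^2}\ln\frac\tau{\tau_0}, \label{U}
\end{equation}
which satisfies the hypotheses of (A) and contains no information about the
fluids. Equation (\ref{master}) holds with $\beta=b$ and ${\cal E}=h+b/\tau_0^2$.
Let $\mu=\sqrt{\kappa/b}$ be small. By (\ref{f}), each derivative of $w(y)$ is a
polynomial in the moments of the $w_j$. The constants in the following estimates
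are therefore pure numbers, independent of $\tau_0$ and of the $c_j$.

With $x_w=2/(3+w(y))$, define $\bar v(T)$ by
\begin{equation}
T=\bar v\sqrt{bZ/{\cal E}},\qquad Z=1+\mu^2x_w(x_w-1+\partial_yx_w).
\end{equation}
The slope $\bar x=dy/d\ln T$ satisfies $1/\bar x=1/x_w+\frac12\partial_y\ln Z$.
So $\bar v$ is defined and increasing for all $T>0$, and $\bar x-x_w$ and its
$y$-derivative are $O(\mu^2)$. Since
$\bar\tau^2\bar v\,\bar v_{TT}=\bar x(\bar x-1+\partial_y\bar x)$, we find
\begin{gather*}
\eta=\frac{1+\mu^2\bar x(\bar x-1+\partial_y\bar x)}Z-1=O(\mu^4),\\
\frac{d\ln T}{d\xi}=\frac\mu{\sqrt Z},\qquad
\Gamma=\mu\,\frac{1-w}{3+w}\,\big[1+O(\mu^2)\big].
\end{gather*}
As $\frac15\le(1-w)/(3+w)\le1$, we may choose $\epsilon=\mu/8$. The last term of
(\ref{key}) is then at most $\epsilon F/10+O(\mu^7)$. It follows that
$d\tilde F/d\ln T\le-\tilde F/10+O(\mu^6)$, and so
\begin{equation}
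F\le2F_i\,(T_i/T)^{1/10}+O(\mu^6), \label{decay}
\end{equation}
where $i$ marks initial values.

The expansion is
$\theta=\bar\tau^{-1}(\bar xq+\sqrt Z\,q_\xi/\mu)$, and both $|q-1|$ and
$|q_\xi|$ are at most $\sqrt{2F}$. Moreover
\[
\tau^2{\cal E}(v)/b=Z\sum_jf_jq^{-3-w_j},\qquad
\frac{d\ln q}{d\ln T}=\theta\tau-\bar x .
\]
These relations bound $F_i$ in terms of the two dimensionless numbers
$\theta_i\tau_i$ and $\tau_i^2{\cal E}(v_i)/b$ alone. Inserting (\ref{decay})
into the expression for $\theta$ we arrive at the following.

\medskip\noindent
{\bf (B)} {\em There is a number $\mu_0>0$ such that, for the coupling (\ref{U})
with $\mu\le\mu_0$, every flat isotropic solution satisfies}
\begin{equation}
H=\frac2{3(3+w)}\sqrt{\frac{\rho+p}b+\frac1{\tau_0^2}}\;
\big[1+O(\mu^2+\Delta)\big] \label{fried}
\end{equation}
{\em as soon as $\Delta=\mu^{-1}F_i^{1/2}(T_i/T)^{1/20}\le1$. Here $\rho$, $p$
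and $w$ are evaluated on the solution itself. The estimate is uniform in
$\rho_{\rm vac}$, in $\tau_0$ and in the abundances of the fluids.}

\medskip
For radiation and dust, $w$ passes from $\frac13$ through $0$ to $-1$, and
(\ref{fried}) describes the three eras together with the transitions between
them. Suppose the two dimensionless initial numbers are of order one, so that
$3H^2-8\pi G_N\rho$ may be comparable to the initial radiation density. This
mismatch is forgotten after an amount of expansion which does not depend on how
small the final $\Lambda$ is.

\bigskip\noindent
{\em The standard history.} By (\ref{scal}), the ratio $H^2/\rho$ is larger for
radiation than for dust by the factor $27z_0/(25z_{1/3})$, which decreases to
$1.08$ as $\mu\to0$. This improves on the factor $4/3$ of [9], but it lies
outside the $2\sigma$ nucleosynthesis range $0.99^{+0.06}_{-0.05}$ of [19]. The
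discrepancy can be removed by the familiar method of reconstructing a potential
from a given history. What needs proof is that this history remains attracting.

Let $\bar v$ be the big bang solution of $3H^2=8\pi G_N\rho+\Lambda$ with
radiation, dust and $\Lambda>0$, and let $T=\int_0^t\bar v\,dt$. Along it
$\dot\theta=-12\pi G_Nh$. From $\bar v\dot{\bar\tau}=\bar v-\theta T$ we get
\[
\bar v\,\dot{\bar\tau}=12\pi G_N\int_0^thT\,dt>0 .
\]
Thus $\bar\tau$ increases from $0$ to $\tau_0=(3\Lambda)^{-1/2}$. For any
$\kappa>0$ we can therefore define $U$ on $(0,\tau_0)$ by
\begin{equation}
\bar\tau\,U'(\bar\tau)=-(1+12\pi G_N\kappa)\,h , \label{rec}
\end{equation}
and $\bar v$ then solves (\ref{hom}) exactly. Since $h/\bar\tau$ decreases,
$U''>0$. At late times $hT$ tends to a positive constant, so
$\bar v\dot{\bar\tau}\to\infty$, and both $U'$ and $U''=O(h/\dot{\bar\tau})$
vanish at $\tau_0$. We continue $U$ beyond $\tau_0$ as
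$U(\tau_0)+(\tau-\tau_0)^4/\tau_0^6$.

Near the big bang $\bar\tau/a^2$ and $a^4h$ are positive analytic functions of
$a$. Hence $\beta=-\tau^3U'$ has a positive limit as $\tau\to0$, and
$\tau\beta'(\tau)\to0$. In particular the hypotheses of (A) hold. We now apply
(\ref{key}) with this $\bar v$ and with ${\cal E}=h$. As $T\to0$, the quantities
$\Gamma$, $\bar\tau^2h$ and $d\xi/d\ln T$ have positive limits, while
\[
|\eta|=\frac{|\beta(\bar\tau/q)-\beta(\bar\tau)|}{\bar\tau^2h}\le o(1)\,|q-1|
\]
uniformly for bounded $F$. Given any bound on $\tilde F_i$, there are then
constants $\epsilon$ and $T_1$, independent of $T_i$, such that
$d\tilde F/d\xi\le-\epsilon F/2$ for $T_i\le T\le T_1$. Consequently
$F(T_1)\to0$ as a positive power of $T_i$. Continuous dependence on the data at
$T_1$ gives our next result.

\medskip\noindent
{\bf (C)} {\em Take the coupling (\ref{rec}), the same matter content $\rho(v)$,
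any $\kappa>0$ and any $\rho_{\rm vac}$. Let the initial values of
$(\theta\tau,\tau^2h)$ range over any compact subset of
$\mathbb R\times(0,\infty)$. As the initial time is moved towards the big bang,
$T_i\to0$, all these solutions converge to the standard $\Lambda$CDM expansion
history, uniformly on compact intervals of $T>0$.}

\bigskip\noindent
{\em The excitations.} It remains to see whether the unusual sign of $\kappa$
causes an instability. We perturb a flat background on which $U''>0$. For
(\ref{rec}) this holds along the whole standard history. For (\ref{U}) it means
$\tau<\sqrt3\,\tau_0$, which holds after relaxation because
$\bar\tau^2\le Z\tau_0^2$. The matter is treated as one barotropic fluid with
sound speed $0\le c_s\le1$.

Tensor and vector perturbations do not affect $\theta$, $a_i$ or $\tau$ at first
order, so they obey Einstein's equations. For a scalar mode of physical wave
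number $k\propto1/a$ we put ${\cal N}=1+n$ and
$\gamma_{ij}=a^2e^{2\zeta}\delta_{ij}$, and denote the divergence of the shift by
$Y$. The perturbation of $\theta$ is $\vartheta=3\dot\zeta-\theta n-Y$. The fluid
has velocity $u_i=-\partial_i\psi$ and density perturbation $h\,\delta$.

For $k\ne0$ the first of equations (\ref{div}) only fixes the divergence of the
spatial part of $Q^\mu$. The second shows that $\sigma$ is unperturbed and that
$\tau$ is perturbed by $-U'n/U''$. With $m^2=U'^2/U''$ and $M=\alpha k^2+m^2$,
equations (\ref{ham})--(\ref{ray}) and the fluid equations give
\begin{gather}
Mn=\kappa\theta\vartheta+h\delta-2k^2\zeta,\qquad
Y=\tfrac32(\kappa\vartheta-h\psi), \label{p1}\\
\kappa(\dot\vartheta+\theta\vartheta)=\tfrac23k^2(\zeta+n)+h(n+c_s^2\delta),
\label{p2}\\
\dot\delta=-\vartheta-\theta n-k^2\psi,\qquad
\dot\psi=n+c_s^2(\delta+\theta\psi). \label{p3}
\end{gather}
Differentiating the first of equations (\ref{p1}), and eliminating $\zeta$ from
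(\ref{p2}), we obtain
\begin{equation}
\frac d{dt}(Mn)+\theta Mn=-A\vartheta,\qquad
\kappa(\dot\vartheta+2H\vartheta)=Bn+(\tfrac13+c_s^2)h\delta, \label{p4}
\end{equation}
where
\[
A=(\kappa+\tfrac23)k^2-\tau U',\qquad B=\tfrac13\big[(2-\alpha)k^2-m^2\big]+h .
\]
Equations (\ref{p3}) and (\ref{p4}) form a closed system.

To test for ghosts we take $c_s>0$ and describe the fluid in the usual way by its
velocity potential, with the pressure as Lagrangian. After the perturbation of
$\tau$ is eliminated, the terms of second degree in $(\dot\zeta,\dot\psi,n,Y)$ in
the quadratic Lagrangian are
\begin{equation}
a^3\Big[\frac\kappa2\big(3\dot\zeta-\theta n-Y\big)^2+\frac13Y^2+\frac12Mn^2
+\frac h{2c_s^2}\big(\dot\psi-n\big)^2\Big].
\end{equation}
This form is positive definite. Eliminating the auxiliary variables $n$ and $Y$
leaves its Schur complement, which is again positive definite. There is thus no
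ghost at any $k\ne0$.

For short waves, suppose that $h$, $\tau U'$ and $m^2$ are $O(H^2)$, and that
these quantities, $H$ and $c_s^2$ change at relative rates $O(H)$. This is true
of the scaling solutions. It is also true of the history in (C), as one sees from
the early and late behaviour found above and from
$m^2=|U'|\dot\tau/[(1+c_s^2)\theta+\dot\tau/\tau]$. When $k/H$ exceeds a fixed
constant, $A$ and $B$ are positive and of order $k^2$, and $M=O(k^2)$. Put
\begin{gather*}
r=\frac{(\frac13+c_s^2)h}B,\qquad \nu^2=c_s^2k^2+H^2,\qquad
\omega^2=\frac{AB}{\kappa M},\\
X=\Big(\frac{k^2(n+r\delta)}{H\nu},\;
\sqrt{\frac{\kappa A}{BM}}\,\frac{k^2\vartheta}{H\nu},\;
\delta,\;\frac{k^2\psi}\nu\Big).
\end{gather*}
Then $r=O(H^2/k^2)$, $n=O(H\nu/k^2)|X|$, $\vartheta=O(H)|X|$ and
$\dot\delta=O(\nu)|X|$. With these bounds, (\ref{p3}) and (\ref{p4}) become
\begin{equation}
\dot X=(-\omega X_2,\;\omega X_1,\;-\nu X_4,\;\nu X_3)+O(H)|X| .
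\end{equation}
The first term is a rotation. Hence $d|X|/dt\le CH|X|$, with $C$ independent of
$k$ and of $\alpha$. This excludes gradient instabilities, however small $\alpha$
is.

For long waves on a scaling solution we drop the terms in $k^2$, use
$m^2=b/(3\tau^2)$, and eliminate $\delta$ by (\ref{p1}). With
$\chi=\tau\vartheta$, equations (\ref{p4}) reduce to
\[
\frac{dn}{d\ln T}=wx_wn-3\chi,\qquad
\frac{d\chi}{d\ln T}=(x_w-1)\chi+\frac{3z_w+wb}{3\kappa}\,n .
\]
The characteristic equation is (\ref{char}), so $n$ and $\chi$ decay. Equations
(\ref{p1})--(\ref{p3}) also give $\dot Y+\theta Y=k^2(\zeta+n)$, so that
$\tau Y\propto T^{1-2x_w}$ decays. Therefore $\zeta$ tends to a constant outside
the horizon.

In the final de Sitter state $h=U'=m=0$, and (\ref{p4}) gives, for every $k$,
\begin{equation}
\tfrac13\alpha(2-\alpha)k^2n^2+\kappa(\kappa+\tfrac23)\vartheta^2\propto a^{-4}.
\end{equation}
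Thus $n$ and $\vartheta$ decay, and $\zeta$ is bounded by (\ref{p1}).

Finally consider the slow mode of dust, to leading order in $H/k$. The first of
equations (\ref{p4}) gives $\vartheta=O(Hn)$, and the second then gives
$(2-\alpha)k^2n=-\rho\,\delta$. With (\ref{p1}) and (\ref{p3}) this means
\begin{equation}
k^2n=-4\pi G_N\rho\,\delta,\qquad \zeta=-n,\qquad
\ddot\delta+2H\dot\delta=4\pi G_N\rho\,\delta . \label{newton}
\end{equation}
We may collect these findings as follows.

\medskip\noindent
{\bf (D)} {\em On the scaling solutions and on the standard history of (C), the
linear excitations contain no ghost and no gradient instability, and
gravitational waves travel at the speed of light. In the final de Sitter state
the scalar modes are bounded at all wavelengths. Well inside the horizon the
Poisson equation and the growth equation for dust have their usual form.}

\vspace{1cm}
\begin{center}
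{\large {\bf IV-Concluding remarks\\ }}
\end{center}
\vspace{0.5cm}

We have shown that breaking the duality of [2] can cancel an arbitrary vacuum
energy without a tuning of initial data, while radiation and matter continue to
drive the expansion. Matter loops depend only on the metric. They renormalize
$\rho_{\rm vac}$ and the coefficients of curvature terms, but they do not
renormalize $U$.

Several things have not been achieved. The value of $\tau_0$ is insensitive to the
vacuum energy, but it is not explained. The agreement between the cosmological
and the local gravitational constants requires the order-one relation (\ref{b}).
The simple coupling (\ref{U}) misses the nucleosynthesis range by a few per cent.
The coupling (\ref{rec}), which does not, is fitted to the observed history and
contains the time of matter--radiation equality. We have made no comparison with
the microwave background.

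On small scales, where terms of order $H^2$ are negligible, the theory reduces to
khronometric gravity. Bounds on preferred-frame effects then require a small
$\alpha$ [13], and the additional scalar mode is faster than light, although
causal with respect to the foliation. Loops of this mode and of the graviton have
not been studied, nor have positively curved or non-linearly inhomogeneous
universes. Since the mechanism also acts on the nearly constant potential energy
of an inflaton, the origin of the primordial fluctuations needs a separate
investigation.

\vspace{1cm}
\noindent{\bf References}
\begin{longtable}{r p{12cm}}
1. & Weinberg S, Rev. Mod. Phys. 61 (1989), 1\\
2. & Salehi H, Duality and the cosmological constant, Int. J. Theor. Phys. 36,
No. 9 (1997)\\
3. & Charmousis C, Copeland E J, Padilla A, Saffin P M, Phys. Rev. Lett. 108
(2012), 051101; Copeland E J, Padilla A, Saffin P M, JCAP 12 (2012), 026\\
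4. & Appleby S, Linder E V, arXiv:1805.00470; Emond W T, Li C, Saffin P M,
Zhou S-Y, arXiv:1812.05480\\
5. & Khan A, Taylor A, arXiv:2201.09016\\
6. & Dolgov A D, Phys. Rev. D55 (1997), 5881; Emelyanov V, Klinkhamer F R,
Phys. Rev. D85 (2012), 063522 and 103508\\
7. & Tian S X, arXiv:2608.07318\\
8. & Evnin O, Massart V, Nguyen K, arXiv:2010.05927\\
9. & Afshordi N, arXiv:0807.2639; Aslanbeigi S, Robbers G, Foster B Z, Kohri K,
Afshordi N, arXiv:1106.3955\\
10. & Lee D H, Magueijo J, van de Bruck C, Di Valentino E, arXiv:2609.29206\\
11. & Kaloper N, Padilla A, Phys. Rev. Lett. 112 (2014), 091304; Khoury J,
Muntz B, Padilla A, arXiv:2604.08659\\
12. & Blokhintsev D I, Phys. Lett. 12 (1964), 272\\
13. & Ho\v{r}ava P, Phys. Rev. D79 (2009), 084008; Blas D, Pujol\`as O,
Sibiryakov S, JHEP 04 (2011), 018\\
14. & Henneaux M, Teitelboim C, Phys. Lett. B222 (1989), 195\\
15. & Isichei R, Magueijo J, arXiv:2305.09380\\
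16. & Donnelly W, Jacobson T, Phys. Rev. D82 (2010), 064032; Blas D,
Sibiryakov S, JCAP 07 (2011), 026\\
17. & Mukohyama S, Randall L, Phys. Rev. Lett. 92 (2004), 211302\\
18. & Wald R M, Phys. Rev. D28 (1983), 2118\\
19. & Alvey J, Sabti N, Escudero M, Fairbairn M, Eur. Phys. J. C80 (2020), 148\\
\end{longtable}

\end{document}
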